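\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textheight=630pt]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}

\title{The Nyquist density for stable approximation of Helmholtz solutions\\ by evanescent plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evanescent plane waves can represent Helmholtz solutions with small coefficients. In Trefftz methods they are selected by sampling a rotation-invariant distribution of complex wave vectors, and it has been open whether such a selection is stable.

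We determine how the wave vectors have to be distributed, for every convex cell in every dimension, at low and high frequency. An explicit measure, the image of the phase-space volume of the boundary of the cell, plays the role of the Nyquist rate. Every exponentially accurate and stable family of waves has at least this density everywhere. Conversely, independent samples from a Christoffel density, exceeding the Nyquist count by an arbitrarily small fraction, give exponential accuracy with quasi-polynomial coefficients. The usual logarithmic oversampling is not needed.

In the disk this establishes the quasi-optimality of the random recipe of Parolin, Huybrechs and Moiola. On any cell with a flat face, the rotation-invariant recipes in current use require exponentially large coefficients.
\end{abstract}

\section{Introduction}

Trefftz methods for the Helmholtz equation
\begin{equation}\label{eq:helm}
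-\Delta u-\kappa^2u=0
\end{equation}
approximate the unknown on each mesh cell by a combination of exact solutions, most often plane waves \cite{HMP}. In floating-point arithmetic such an approximation is only useful if its coefficients are of moderate size \cite{AH}. Parolin, Huybrechs and Moiola \cite{PHM} proved that propagative plane waves cannot meet this requirement. They also proved that in the disk every solution is a bounded continuous superposition of \emph{evanescent plane waves} (EPWs), whose wave vectors are complex. The result was extended to the ball in \cite{GMP}.

A computation needs finitely many waves. In \cite{PHM,GMP} these are sampled from a rotation-invariant Christoffel density, and the experiments suggest that a number of waves proportional to the number of modes is enough. The same density is then used on other shapes, and a simplified version is applied on meshes in \cite{MGP}. All three papers leave the analysis of the sampled sets open.

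The purpose of this paper is to answer the underlying question: given a convex cell $K\subset\R^d$, how must the wave vectors be distributed?

\paragraph{A density theorem for plane waves.}
Choose a point of $\partial K$ according to surface area, and a tangential frequency $\xi$ uniformly in the ball $|\xi|\le\La$. Complete $\xi$ to the wave vector that leaves $K$ at this point if $|\xi|\le\kappa$, and that decays into $K$ if $|\xi|>\kappa$. The resulting distribution, suitably scaled, is the \emph{Nyquist measure} $\mu_K$ of Definition~\ref{def:mu}. It accounts for
\begin{equation}\label{eq:N}
\cN(\La):=\frac{\omega_{d-1}\,|\partial K|}{(2\pi)^{d-1}}\,\La^{d-1}
\end{equation}
waves, where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$.

Theorem~\ref{th:nec} shows that a family of EPWs that is exponentially accurate up to frequency $\La$, with subexponential coefficients, has density at least $\mu_K$ in every region of wave vectors. A surplus in one region cannot make up for a deficit in another. Corollary~\ref{cor:det} shows that $(1+\eps)\cN(\La)$ waves suffice, with coefficients of modulus at most one. Hence $\mu_K$ is the only optimal distribution. No smoothness of $K$ is assumed.

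\paragraph{Isotropic recipes are unstable on polytopes.}
Under $\mu_K$ the decay directions follow the surface area measure of $K$. For a polytope they are the finitely many face normals, which a rotation-invariant density misses. Theorem~\ref{th:face} and Corollary~\ref{cor:iso} show that the recipes of \cite{PHM,MGP} then need coefficients of size $e^{c\La}$ to approximate some waves of frequency $\La$, even with error $1/2$. Increasing the number of waves as these recipes prescribe does not help.

\paragraph{Random sampling at the critical density.}
Theorem~\ref{th:rand} shows that $(1+\eps)\cN(\La)$ independent samples from a Christoffel density adapted to $K$ give the error $e^{-c\La}$, with coefficients bounded by $\exp(C\log^2\La)$. Theorem~\ref{th:disk} gives the corresponding statement for the very density used in \cite{PHM} on the disk.

The standard theory of independent sampling requires $N\log N$ points in a space of dimension $N$ \cite{CM}, and the known general ways to remove the logarithm select dependent points \cite{BSS,CD}. We remove it with a new sampling inequality, Theorem~\ref{th:abs}, for function classes that can be multiplied by affine functions. It applies to multivariate polynomials as well.

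\paragraph{Relation with the literature.}
The model for Theorem~\ref{th:nec} is Landau's density theorem \cite{La}. We use his trace argument, and a localization step in the spirit of \cite{RS}. Related necessary conditions are known for weighted entire functions \cite{Li} and for polynomials on real varieties \cite{BO}, and the equidistribution of optimal nodes is the subject of \cite{BBW}. These concern different spaces, whereas our weight is non-smooth and our quadric of wave vectors varies with $\kappa$. For holomorphic functions in planar convex domains, the link between exponential expansions and the support function is classical \cite{Le,Ly}. Counts of propagative degrees of freedom by surface or shadow area are familiar in antenna theory \cite{BF,Gu}. The regularized Christoffel function is taken from \cite{Ba,HH}, and leave-one-out arguments for leverage scores appear in \cite{Mo}.

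\section{Evanescent plane waves in convex domains}\label{sec:set}

This section introduces the waves, the notion of stability and the Nyquist measure. The two lemmas are routine and are proved in Appendix~\ref{app}.

Throughout, $d\ge2$, $n:=d-1$, and $K\subset\R^d$ is a compact convex set with $0$ in its interior. Its support function is $h_K$, and $B_r$ is the closed ball of radius $r$ centred at $0$. We assume $\kappa\ge1$ and $\La\ge\kappa+1$. The dot product is bilinear. Constants $c,C>0$ may depend on $K$ and on fixed parameters such as $\eps$. They depend neither on $\La$ nor, except in Section~\ref{sec:disk}, on $\kappa$.

\subsection{Band-limited solutions}

\begin{definition}[Evanescent plane wave]
Let $V_\kappa:=\{\zeta\in\C^d:\zeta\cdot\zeta=\kappa^2\}$. For $\zeta\in V_\kappa$ we set
\[
e_\zeta(x):=e^{\imath\zeta\cdot x-H(\zeta)},\qquad H(\zeta):=h_K(-\Im\zeta).
\]
The \emph{band} of width $\La$ is $X_\La:=\{\zeta\in V_\kappa:|\Re\zeta|\le\La\}$.
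\end{definition}

Each $e_\zeta$ solves \eqref{eq:helm} and has $\max_K|e_\zeta|=1$. Propagative waves are those with $\Im\zeta=0$. On $V_\kappa$ we have $|\Re\zeta|^2=\kappa^2+|\Im\zeta|^2$, so $|\Im\zeta|\le\La$ and $|\zeta|\le\sqrt2\La$ on $X_\La$.

Our targets are the waves in the band. Approximating them amounts to approximating all superpositions $\int e_\zeta\dd\mathfrak c(\zeta)$, where $\mathfrak c$ is a complex measure on $X_\La$ with total variation $\|\mathfrak c\|$. The first lemma relates these to general solutions. The second shows that, at exponential accuracy, the choice of norm is immaterial.

\begin{lemma}\label{lem:band}
Let $\varrho>0$, and let $u$ solve \eqref{eq:helm} in the interior of $K+B_{2\varrho}$, with unit $H^1$ norm there. There is a measure $\mathfrak c$ on $X_\La$ such that
\[
\|\mathfrak c\|\le C\La^n,\qquad \Big\|u-\int e_\zeta\dd\mathfrak c\Big\|_{L^\infty(K)}\le C\La^ne^{-\varrho\sqrt{\La^2-\kappa^2}}.
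\]
\end{lemma}

\begin{lemma}\label{lem:markov}
Let $u=\int e_\zeta\dd\mathfrak c$ with $\mathfrak c$ a measure on $X_\La$. For $|\alpha|\le\La$,
\[
\|\partial^\alpha u\|_{L^\infty(K)}\le\La^{C(1+|\alpha|)}\big(\|u\|_{L^2(K)}+e^{-\La}\|\mathfrak c\|\big).
\]
\end{lemma}

\subsection{Stable approximation and the Nyquist measure}

As in \cite{AH,PHM}, we measure the error under a constraint on the coefficients. For a finite set $Z\subset V_\kappa$ and $B>0$ let
\[
\cE(u;Z,B):=\inf\Big\{\Big\|u-\sum_{\zeta\in Z}c_\zeta e_\zeta\Big\|_{L^2(K)}:\ \sum_{\zeta\in Z}|c_\zeta|\le B\Big\}.
\]
In asymptotic statements $\La$ runs through a sequence tending to infinity, $\kappa$ may depend on $\La$, and
\[
\kappa/\La\to k\in[0,1].
\]
A fixed wavenumber corresponds to $k=0$, and the high-frequency regime to $k>0$.

\begin{definition}[Resolving family]\label{def:res}
A family of finite sets $Z_\La\subset V_\kappa$ \emph{resolves} an open set $O\subset\C^d$ if there are $a>0$ and numbers $B_\La=e^{o(\La)}$ such that, for large $\La$,
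\[
\cE(e_w;Z_\La,B_\La)\le e^{-a\La}\qquad\forall w\in X_\La\cap\La O.
\]
\end{definition}

For a unit vector $\nu$ and a real vector $\xi\perp\nu$, put
\[
w_k(\nu,\xi):=\begin{cases}\xi+\sqrt{k^2-|\xi|^2}\,\nu,&|\xi|\le k,\\ \xi-\imath\sqrt{|\xi|^2-k^2}\,\nu,&|\xi|>k.\end{cases}
\]

\begin{definition}[Nyquist measure]\label{def:mu}
Let $\nu(y)$ be the outer normal, defined for almost every $y\in\partial K$. The measure $\mu_K$ on $V_k$ is the image of $(2\pi)^{-n}\dd S(y)\dd\xi$ on $\{y\in\partial K,\ \xi\perp\nu(y),\ |\xi|\le1\}$ under the map $(y,\xi)\mapsto w_k(\nu(y),\xi)$.
\end{definition}

Its total mass is $\La^{-n}\cN(\La)$. It depends on $K$ only through the surface area measure, which is the image of $\dd S$ under $\nu$. That measure is weakly continuous under Hausdorff convergence of convex bodies \cite[Sec.~4.2]{Sc}, hence so is $\mu_K$.

For $k>0$, the part of $\mu_K$ on the real sphere of radius $k$ has a simple form. If $\theta$ is a unit vector and $\Pi_\theta$ is the projection onto $\theta^\perp$, the density with respect to surface measure at $k\theta$ is
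\begin{equation}\label{eq:shadow}
(2\pi)^{-n}\int_{\partial K}\max\{\theta\cdot\nu,0\}\dd S=(2\pi)^{-n}|\Pi_\theta K|.
\end{equation}

\section{A necessary density condition}\label{sec:nec}

The goal of this section is the following result, and its consequences for cells with flat faces.

\begin{theorem}\label{th:nec}
If the family $(Z_\La)$ resolves the open set $O\subset\C^d$, then
\[
\liminf_{\La\to\infty}\La^{-n}\,\#(Z_\La\cap\La O)\ge\mu_K(O).
\]
\end{theorem}

Nothing is assumed about the waves outside $\La O$. We remove them by convolving the approximation with a filter tuned to the target, and then count the dimensions needed by the waves that remain.

\subsection{Filters and dimension counts}

For a measure $\rho$ on $\R^d$ write $(\rho\star u)(x):=\int u(x+y)\dd\rho(y)$ and $\hat\rho(\zeta):=\int e^{\imath\zeta\cdot y}\dd\rho(y)$. Then $\rho\star e_\zeta=\hat\rho(\zeta)e_\zeta$.

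Given a subspace $E\subset\R^d$ and $b,s>0$, let $L:=\lfloor bs\La/(3d)\rfloor$. The \emph{$(E,b,s)$-filter} $\chi$ is the $L$-fold convolution of the uniform probability measure on a centred cube of $E$ with half side $b/(L\sqrt d)$; this is a standard construction \cite[Sec.~1.3]{Ho}. It is supported in a cube $Q\subset E\cap B_b$, and its density on $E$ is at most $C\La^{\dim E}$. Since $|\sin z/z|\le e^{|\Im z|}\min\{1,1/|z|\}$,
\begin{equation}\label{eq:filter}
|\hat\chi(z)|\le\Big(\frac{s\La}{3|z_E|}\Big)^L\max_{y\in Q}e^{-\Im z\cdot y},\qquad z\in\C^d,
\end{equation}
where $z_E$ is the projection of $z$ on the complexification of $E$. The first factor is at most $e^{-L}$ when $|z_E|\ge s\La$.

Given a unit vector $\nu$, we write $\zeta=\zeta'+\zeta_\nu\nu$ with $\zeta'\cdot\nu=0$. Let $w=\xi-\imath\beta\nu\in X_\La$ with $\xi\perp\nu$ real and $\beta>0$. If $\zeta\in V_\kappa$ and $|\zeta'-\xi|<s\La$ with $s\le1$, then $|\zeta_\nu^2+\beta^2|\le3s\La^2$. Hence
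\begin{equation}\label{eq:mirror}
\min_\pm|\zeta_\nu\pm\imath\beta|\le3s\La^2/\beta,
\end{equation}
so that $\zeta$ is close either to $w$ or to its mirror image $\xi+\imath\beta\nu$.

\begin{lemma}\label{lem:trace}
Let $u_w\in L^2(\Sigma)$ be a bounded measurable family, indexed by a space with finite measure $\omega$. Set
\[
t:=\int\|u_w\|^2\dd\omega,\qquad \mathsf k(x,y):=\int u_w(x)\overline{u_w(y)}\dd\omega.
\]
If a subspace $W\subset L^2(\Sigma)$ satisfies $\int\dist(u_w,W)^2\dd\omega\le\theta t$ with $\theta<1$, then
\[
\dim W\cdot\|\mathsf k\|^2_{L^2(\Sigma\times\Sigma)}\ge(1-\theta)^2t^2.
\]
\end{lemma}
\begin{proof}
Let $A$ be the operator with kernel $\mathsf k$, and $\Pi$ the orthogonal projection onto $W$. Then $(1-\theta)t\le\operatorname{tr}(\Pi A)\le\|\Pi\|_{\rm HS}\|A\|_{\rm HS}$.
\end{proof}

Suppose that $\Sigma$ lies in a hyperplane, that $u_w(x)=e^{\imath\xi\cdot x}$ with $\xi$ tangential, and that $\dd\omega=\psi(\xi)\dd\xi$ with $0\le\psi\le1$. Plancherel's theorem then gives
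\begin{equation}\label{eq:planch}
t=|\Sigma|\int\psi,\qquad\|\mathsf k\|^2\le(2\pi)^nt.
\end{equation}

\subsection{Proof of Theorem~\ref{th:nec}}

We may assume that the lower limit is finite. Along a subsequence that realizes it, the measures $\La^{-n}\sum_{\zeta\in Z_\La}\delta_{\zeta/\La}$ converge vaguely in $O$ to a finite measure $\sigma$. It suffices to prove $\sigma\ge\mu_K$ in $O$.

For a compact set $D\subset O$, let $D^r$ be its closed $r$-neighbourhood, with $r\le1$ so small that $D^{3r}\subset O$. We call $\zeta\in Z_\La$ \emph{near} if $\zeta\in\La D^{3r}$, and \emph{far} otherwise. Let $W$ be the span of the near waves. Then
\begin{equation}\label{eq:near}
\limsup\La^{-n}\dim W\le\sigma(D^{3r}),\qquad\text{and}\qquad \sigma(D^{3r})\to\sigma(D)\ \text{ as }r\to0.
\end{equation}
All targets $w$ below lie in $X_\La\cap\La D^{2r}$ for large $\La$, so $|\zeta-w|\ge r\La$ for every far $\zeta$. Fix $\eps>0$.

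\paragraph{Evanescent waves.}
Let $D$ contain no real vector, and take $r$ so small that $|\Im\zeta|\ge3r$ on $D$. Let $U$ be the open $r$-neighbourhood of $D$.

For $\gamma,\delta>0$ choose a polytope $K_1\subset K$ with $h_{K_1}\ge h_K-\delta$ on the unit sphere, and set $P:=\{x:x+B_\gamma\subset K_1\}$. For small $\gamma,\delta$ this is a polytope, and each of its facet normals $\nu$ satisfies
\begin{equation}\label{eq:P}
h_P(\nu)+\gamma\ge h_K(\nu)-\delta.
\end{equation}
Moreover $P\to K$ as $\gamma,\delta\to0$. We can thus fix $\gamma$ so that $\mu_P(U)\ge\mu_K(D)-\eps$ for all small $\delta$. Put $s:=r^2/6$. Choose $b\le\gamma/2$, and then $\delta$, so small that
\begin{equation}\label{eq:choice}
b^2/\gamma+\delta<\min\{a,\ bs/(3d),\ \gamma r/4\}.
\end{equation}

For a facet $G$ of $P$ with normal $\nu$, let $U_G:=\{\xi\perp\nu:|\xi|\le1,\ w_k(\nu,\xi)\in U\}$. The targets attached to $G$ are the vectors $w=\xi-\imath\beta\nu\in V_\kappa$ with $\xi\in\La U_G$ and $\beta>0$. For large $\La$ they satisfy $\beta\ge r\La$.

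Let $\rho$ be $e^{-\imath\xi\cdot y}$ times the product of the $(\nu^\perp,b,s)$-filter and the uniform probability measure on the segment
\[
\{t\nu:\ \gamma-b^2/\gamma-1/\La\le t\le\gamma-b^2/\gamma\}.
\]
It is supported in $B_\gamma$, has total variation one, and has density at most $C\La^d$. By \eqref{eq:P},
\[
\rho\star e_w=A_wv_w,\qquad v_w(x):=e^{\imath\xi\cdot x+\beta(x\cdot\nu-h_P(\nu))},\qquad A_w\ge e^{-(b^2/\gamma+\delta)\La-1}.
\]

Now let $\zeta$ be far and $x\in P$. If $|\zeta'-\xi|\ge s\La$, then \eqref{eq:filter} and $P+B_\gamma\subset K$ give $|\rho\star e_\zeta(x)|\le e^{-L}$. Otherwise \eqref{eq:mirror} and $|\zeta-w|\ge r\La$ show that $\zeta_\nu$ is within $r\La/2$ of $\imath\beta$, so $\Im\zeta_\nu\ge r\La/2$. For $y$ in the support of $\rho$ we have $x+y-\gamma\nu/2\in K$. Hence in this case $|\rho\star e_\zeta(x)|\le e^{-\gamma r\La/4}$.

Apply $\rho\,\star$ to the approximation of $e_w$ given by Definition~\ref{def:res}. The near terms stay in $W$, and therefore
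\[
\dist_{L^\infty(P)}(v_w,W)\le A_w^{-1}\big(C\La^de^{-a\La}+B_\La e^{-L}+B_\La e^{-\gamma r\La/4}\big).
\]
By \eqref{eq:choice} this tends to zero, uniformly in $w$.

In the relative interior of each facet $G$ take a compact set $G'$ with $|G'|\ge(1-\eps)|G|$, and let $\Sigma:=\bigcup G'$. For $w$ attached to $G$, the function $v_w$ equals $e^{\imath\xi\cdot x}$ on $G'$ and tends to zero uniformly on the rest of $\Sigma$. We apply Lemma~\ref{lem:trace} to $u_w:=e^{\imath\xi\cdot x}\mathbf 1_{G'}$, with $\omega$ the Lebesgue measure on the sets $\La U_G$. The kernel is block diagonal, so \eqref{eq:planch} yields
\[
\liminf\La^{-n}\dim W\ge(2\pi)^{-n}\sum_G|G'|\,|U_G|\ge(1-\eps)\mu_P(U).
\]
With \eqref{eq:near}, letting $\eps\to0$ and then $r\to0$, we obtain $\sigma(D)\ge\mu_K(D)$.

\paragraph{Propagative waves.}
Real vectors carry mass only if $k>0$. Fix a unit vector $\theta$. In the interior of $K$ choose finitely many closed $n$-dimensional cubes $Q_j$, parallel to $\theta^\perp$, whose projections on $\theta^\perp$ are disjoint and have total area at least $(1-\eps)|\Pi_\theta K|$. Take $\gamma>0$ with $Q_j+B_\gamma\subset K$ for all $j$.

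Let $D\subset O$ be a compact subset of a small cap around $k\theta$ on the real sphere. Let $\psi$ be smooth on $\theta^\perp$, with $0\le\psi\le1$, equal to one on $\Pi_\theta D$ and supported within distance $r$ of it. The targets are $w=\xi+\sqrt{\kappa^2-|\xi|^2}\,\theta$, with $\dd\omega=\psi(\xi/\La)\dd\xi$.

Let $\rho$ be $e^{-\imath w\cdot y}$ times the $(\R^d,\gamma,r)$-filter. Then $\rho\star e_w=e_w$, while \eqref{eq:filter} gives $|\rho\star e_\zeta|\le e^{-L}$ on $\Sigma:=\bigcup Q_j$ for far $\zeta$. As before, $\dist_{L^\infty(\Sigma)}(e_w,W)\to0$.

We apply Lemma~\ref{lem:trace} with $u_w=e_w$. The diagonal blocks of the kernel obey \eqref{eq:planch}. For $x,y$ in different cubes, the gradient of the phase $w\cdot(x-y)$ with respect to $\xi$ is $\Pi_\theta(x-y)+O(|\xi|/\kappa)$. It stays away from zero if the cap and $r$ are small. Integration by parts shows that the off-diagonal blocks decay faster than any power of $\La$. Hence
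\[
\sigma(D)\ge(1-\eps)(2\pi)^{-n}|\Pi_\theta K|\,|\Pi_\theta D|\ge(1-2\eps)\mu_K(D),
\]
where the last step follows from \eqref{eq:shadow} for a small enough cap. Finitely many such caps cover the sphere. By inner regularity $\sigma\ge(1-2\eps)\mu_K$ on its intersection with $O$, and $\eps$ is arbitrary. \qed

\subsection{Isotropic sampling is unstable on flat faces}

On a flat face the obstruction already appears at a fixed accuracy.

\begin{theorem}\label{th:face}
Suppose that $\partial K$ contains an $n$-dimensional disk with outer normal $\nu$. There are $c_0,c_1>0$, depending only on $K$, with the following property. Let $0<r<1$ and $\La\ge\max\{4\kappa,\La_0(K,r)\}$. Let $Z\subset V_\kappa$ be a finite set with at most $c_0\La^n$ elements in
\[
\Gamma:=\{\zeta\in X_{2\La}:\ \Im\zeta\ne0,\ \angle(-\Im\zeta,\nu)\le r\}.
\]
Then there is $w\in X_\La$ such that
\[
\Big\|e_w-\sum_{\zeta\in Z}c_\zeta e_\zeta\Big\|_{L^\infty(K)}\le\frac12\qquad\Longrightarrow\qquad\sum_{\zeta\in Z}|c_\zeta|\ge e^{c_1r\La}.
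\]
\end{theorem}
\begin{proof}
Let the disk have radius $2b$, and let $\Sigma$ be the concentric disk of radius $b$. Consider the targets $w=\xi-\imath\beta\nu$ with $\La/2\le|\xi|\le\La$, so that $\beta\ge2\La/5$. Let $\rho$ be $e^{-\imath\xi\cdot y}$ times the $(\nu^\perp,b,s)$-filter, where $s=c_2r$ and $c_2=c_2(K)$ is small. Then $\rho\star e_w=e^{\imath\xi\cdot x}$ on $\Sigma$.

Let $\zeta\in V_\kappa\setminus\Gamma$. If $|\zeta'-\xi|\ge s\La$, then $|\rho\star e_\zeta|\le e^{-L}$ on $\Sigma$. Otherwise, by \eqref{eq:mirror}, $\zeta$ is within $9s\La$ of $w$ or of its mirror image. The first case would put $\zeta$ in $\Gamma$. In the second case $\Im\zeta_\nu\ge\La/4$ and $|\Im\zeta'|\le s\La$. Then $|e_\zeta(x)|\le e^{-\Im\zeta\cdot x}\le e^{-c\La}$ on the face, because $x\cdot\nu=h_K(\nu)>0$ there.

Suppose that the conclusion fails for every target. If $c_1$ is small and $\La$ is large, each $e^{\imath\xi\cdot x}$ is then within $3/4$ in $L^\infty(\Sigma)$ of the span $W$ of the waves in $Z\cap\Gamma$. Lemma~\ref{lem:trace} and \eqref{eq:planch} give
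\[
\dim W\ge(7/16)^2(2\pi)^{-n}|\Sigma|\,\omega_n(1-2^{-n})\La^n.
\]
This is a contradiction if $c_0$ is small.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $K$ have a flat face, let $A>0$, and let $\La\ge4\kappa$ be large. Let $Z$ consist of any number of independent wave vectors with rotation-invariant laws, and assume $\mathbb E\,\#(Z\cap X_{2\La})\le A\La^n$. There is $c=c(K,A)>0$ such that, with probability at least $1-e^{-c\La^n}$, some $e_w$ with $w\in X_\La$ cannot be approximated within $1/2$ in $L^\infty(K)$ with $\sum|c_\zeta|<e^{c\La}$.
\end{corollary}
\begin{proof}
By invariance $\mathbb E\,\#(Z\cap\Gamma)\le CAr^n\La^n$. Fix $r$ so that this is at most $c_0\La^n/2$, and apply Chernoff's inequality and Theorem~\ref{th:face}.
\end{proof}

The random recipe of \cite{MGP} satisfies the hypothesis with $A=4\operatorname{diam}K$ for $d=2$ and $A=8(\operatorname{diam}K)^2$ for $d=3$, whatever the number of waves. The random recipe of \cite{PHM}, recalled in Section~\ref{sec:disk}, satisfies it whenever the ratio of waves to modes stays bounded. Indeed, a shift of $|t|$ by one shows that the density $f_p$ defined there gives mass at most $e^{-2|p|+C\La}$ to $X_{2\La}$. This is compatible with the good results reported in those papers: the corollary concerns targets with substantial high-frequency content on a face, and $c$ may be small.

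\section{The Nyquist density is attained}\label{sec:weyl}

We now show that the waves in the band span, to exponential accuracy, a space of dimension about $\cN(\La)$.

\begin{theorem}\label{th:weyl}
For every $\eps>0$ there is $a\in(0,1]$ with the following property. For all large $\La$, uniformly in $\kappa$, there is a subspace $W\subset L^2(K)$ with
\[
\dim W\le(1+\eps)\cN(\La),\qquad\sup_{\zeta\in X_\La}\dist(e_\zeta,W)\le e^{-a\La}.
\]
\end{theorem}

We enlarge $K$ slightly so that most of its boundary is flat, approximate the traces of the waves, and solve a Dirichlet problem. The traces are handled by the next lemma.

\begin{lemma}\label{lem:local}
The following hold for large $\La$ and all $\zeta\in X_\La$.
\begin{enumerate}
\item[(a)] On a ball of radius $r$ whose centre is within distance $r$ of $K$, the waves $e_\zeta$ are uniformly within $e^{-r\La}$ of a space of dimension at most $C_d(r\La)^n$.
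\item[(b)] For every small $\theta>0$ there is $\tau\in(0,\theta)$ with this property. Let $D$ be an $n$-dimensional disk of radius $\varrho$ such that the concentric disk $2D$ lies within distance $\tau\varrho$ of $K$. Then on $D$ the waves $e_\zeta$ are uniformly within $e^{-\tau\varrho\La}$ of a space of bounded Borel functions of dimension at most $(1+C_d\theta)(2\pi)^{-n}\omega_n|D|\La^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At the centre $y$ we have $|e_\zeta(y)|\le e^{r\La}$. Replace $e^{\imath\zeta\cdot(x-y)}$ by its Taylor polynomial of degree $q=\lceil Cr\La\rceil$, with error at most $e^{-2r\La}$. As a function of $\zeta$ this is a polynomial of degree $q$. Restricted to $V_\kappa$, such polynomials form a space of dimension at most $2(q+1)^n$.

(b) Let $\zeta'$ be the part of $\zeta$ tangential to $D$. Since $|e_\zeta|\le e^{\tau\varrho\La}$ on $2D$, we have $|e_\zeta|\le e^{\tau\varrho\La-\varrho|\Im\zeta'|}$ on $D$. If $|\Im\zeta'|\ge2\tau\La$, the zero function is a good enough approximation.

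Assume now $|\Im\zeta'|<2\tau\La$. Cover $D$ by grid cubes $Q$ of side $\theta\varrho$, of total area at most $(1+C\theta)|D|$. Put $b:=\theta^2\varrho/4$. Let $Q'$ and $Q''$ be concentric with $Q$, with sides $\theta\varrho+2b$ and $\theta\varrho+4b=(1+\theta)\theta\varrho$. Let $\phi$ be the convolution of $\mathbf 1_{Q'}$ with the $(E,b,\theta)$-filter, where $E$ is parallel to $D$. Then $\phi=1$ on $Q$, and $\phi$ is supported in $Q''$.

Expand $\phi e_\zeta$ in a Fourier series on $Q''$. By \eqref{eq:filter}, the coefficient at frequency $\eta$ is at most
\[
e^{C\tau\varrho\La}\big(\theta\La/(3|\zeta'-\eta|)\big)^L,\qquad L=\lfloor\theta^3\varrho\La/(12d)\rfloor.
\]
The terms with $|\eta|>(1+\theta)\La$ thus sum to $O(\La^ne^{C\tau\varrho\La-L})$. This is less than $e^{-\tau\varrho\La}$ if $\tau$ is a small multiple of $\theta^3$ and $\La$ is large. The number of remaining frequencies is $(1+o(1))(2\pi)^{-n}\omega_n(1+\theta)^{2n}|Q|\La^n$. Summing over the cubes proves the claim.
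\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weyl}]
Let $\theta$ be small and let $\tau$ be given by Lemma~\ref{lem:local}. Almost every $y\in\partial K$ has a tangent plane. For small $\varrho$, the boundary near $y$ is then a graph over the tangent disk of radius $2\varrho$, at distance at most $\tau\varrho$ from it, and $|\partial K\cap B(y,\varrho)|\ge(1-\theta)\omega_n\varrho^n$. By the Vitali covering theorem, finitely many disjoint open balls $B(y_j,\varrho_j)$ of this kind cover $\partial K$ up to area $\theta$. The tangent disks $D_j$ of radius $\varrho_j$ satisfy $\sum|D_j|\le|\partial K|/(1-\theta)$.

Let $\Omega$ be the union of the interior of $K$ and of the open cylinders with top $D_j$ and depth $2\tau\varrho_j$. The bottoms of the cylinders lie in the interior of $K$. Hence $\partial\Omega$ is contained in the union of
\begin{itemize}
\item the disks $D_j$;
\item the lateral surfaces of the cylinders, each covered by $C\tau^{1-n}$ balls of radius $\tau\varrho_j$ centred on it;
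\item the compact set $\partial K\setminus\bigcup B(y_j,\varrho_j)$, covered by finitely many balls centred on it whose radii satisfy $\sum r^n\le C\theta$.
\end{itemize}
The set $\Omega$ and these covers do not depend on $\kappa$ or $\La$. By Lemma~\ref{lem:local} there is $a_0>0$ such that, for large $\La$, all traces $e_\zeta|_{\partial\Omega}$ are uniformly within $e^{-a_0\La}$ of a space $W_0$ of bounded Borel functions, with $\dim W_0\le(1+C\theta)\cN(\La)$.

Suppose first that $\kappa^2$ is at distance at least $c\La^{-d-1}$ from the Dirichlet spectrum of $\Omega$. For a bounded Borel function $g$ on $\partial\Omega$, let $h_g$ be its integral against harmonic measure, so that $|h_g|\le\sup|g|$. Set
\[
Sg:=h_g-\kappa^2(\Delta_D+\kappa^2)^{-1}h_g,
\]
where $\Delta_D$ is the Dirichlet Laplacian in $\Omega$. Then $\|Sg\|_{L^2(\Omega)}\le\La^C\sup|g|$. If $g$ is the trace of a smooth function $u$, then $u-h_g\in H^1_0(\Omega)$; this holds in every bounded open set \cite{AD}. Consequently $S(e_\zeta|_{\partial\Omega})=e_\zeta$, and $W:=SW_0$ has the required properties for $\theta$ small and $a<a_0$.

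In general, $\Omega$ has at most $C\La^d$ Dirichlet eigenvalues below $9\kappa^2$. So there is $t\in[0,1/\La]$ such that $(1+t)^2\kappa^2$ is at distance at least $c\La^{-d-1}$ from the spectrum. Apply the previous case with wavenumber $(1+t)\kappa$ and band $\La+1$. Since
\[
e_\zeta((1+t)x)=e^{tH(\zeta)}e_{(1+t)\zeta}(x),\qquad tH(\zeta)\le C,
\]
a dilation gives the approximation on $(1+t)K\supset K$.
\end{proof}

\begin{corollary}\label{cor:det}
For every $\eps>0$ there is $a>0$ such that, for large $\La$ and uniformly in $\kappa$, some set $Z\subset X_\La$ with $\#Z\le(1+\eps)\cN(\La)$ approximates every $e_w$, $w\in X_\La$, within $e^{-a\La}$ in $L^2(K)$, with coefficients $|c_\zeta|\le1$.
\end{corollary}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $W$. Among the vectors $\Pi e_\zeta$, $\zeta\in X_\La$, choose a basis of their span with maximal determinant in modulus. By Cramer's rule $\Pi e_w=\sum c_\zeta\Pi e_\zeta$ with $|c_\zeta|\le1$. The error in $e_w\approx\sum c_\zeta e_\zeta$ is at most $(1+\dim W)e^{-a\La}$, and it remains to decrease $a$.
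\end{proof}

\begin{corollary}\label{cor:unique}
Let $(Z_\La)$ resolve $\C^d$, with $\#Z_\La\le(1+\eps+o(1))\cN(\La)$. Then every vague limit $\sigma$ of $\La^{-n}\sum_{\zeta\in Z_\La}\delta_{\zeta/\La}$ satisfies $\sigma\ge\mu_K$ and $\|\sigma-\mu_K\|\le\eps\|\mu_K\|$ in total variation.
\end{corollary}
\begin{proof}
Theorem~\ref{th:nec}, applied to neighbourhoods of compact sets, gives $\sigma\ge\mu_K$. The bound on the cardinality gives $\|\sigma\|\le(1+\eps)\|\mu_K\|$.
\end{proof}

For $k<1$, the decay directions under $\mu_K$ are distributed as the surface area measure of $K$, which determines $K$ up to translation \cite[Sec.~8.1]{Sc}. In particular the optimal distribution is isotropic only for balls.

\section{Random sampling at the Nyquist density}\label{sec:rand}

The sets of Corollary~\ref{cor:det} come from an optimization problem. This section shows that independent samples reach the same density.

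\subsection{A sampling inequality without logarithmic oversampling}

\begin{theorem}\label{th:abs}
Let $0<\eps\le1$ and $N\ge1$. Let $M\ge\max\{(1+\eps)N,10/\eps\}$ be an integer and $J:=\lceil10\eps^{-1}\log M\rceil$. Let $\varpi$ be a Borel probability measure on $\C^d$, and let $X\subset\C^d$ have diameter at most one. Let $\cB_0\subset\dots\subset\cB_J$ be absolutely convex sets of bounded Borel functions vanishing outside $X$, separable in the uniform norm. Assume that:
\begin{enumerate}
\item[(H1)] if $G\in\cB_j$ with $j<J$, $z_0\in X$ and $v\in\C^d$ with $|v|=1$, then the function $z\mapsto((z-z_0)\cdot v)\,G(z)$ belongs to $\cB_{j+1}$;
\item[(H2)] $\sup|G|\le\sqrt N\,\|G\|_{L^2(\varpi)}+1$ for all $G\in\cB_J$;
\item[(H3)] for some $r\in(0,1]$, all balls of radius $r$ have measure at most $M^{-6}$.
\end{enumerate}
Let $z_1,\dots,z_M$ be independent with law $\varpi$. With probability at least $1-8M^{-3}$,
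\[
G\in\cB_0,\quad\max_i|G(z_i)|<1\qquad\Longrightarrow\qquad\sup|G|\le(M^3/r)^{J+1}.
\]
\end{theorem}

The idea is as follows. Call a point bad if the samples do not control the functions there. A sample that is bad with respect to the other samples carries a function that is large at this sample only. After multiplication by an affine factor, the function is small at all samples, so it is concentrated on a bad set of the next level. By (H2), a set of measure $p$ has room for only about $Np$ independent functions. The probability of being bad therefore drops by a factor close to $N/M$ from one level to the previous one.

\begin{proof}
Put $\Theta:=M^3/r$ and $t_j:=\Theta^{J-j}$, and write $\|\cdot\|$ for the norm of $L^2(\varpi)$. For a tuple $Y$ of points define
\[
\mathrm{Bad}_j(Y):=\{z:\ \exists G\in\cB_j\text{ with }|G|<1\text{ on }Y\text{ and }|G(z)|>t_j\}.
\]
By separability this condition is jointly measurable in $(z,Y)$. The set shrinks when points are added to $Y$. Let $Z:=(z_1,\dots,z_M)$, let $Z^i$ be $Z$ without $z_i$, and set
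\[
p_j:=\mathbb E\,\varpi(\mathrm{Bad}_j(Z^M)),\qquad I_j:=\{i:z_i\in\mathrm{Bad}_j(Z^i)\}.
\]
By independence and symmetry, $\mathbb E\,\#I_j=Mp_j$.

Fix $j<J$. For each $i\in I_j$ choose $G_i\in\cB_j$ with $|G_i(z_i)|>t_j$ and $|G_i(z_l)|<1$ for $l\ne i$. Let
\[
E:=\mathrm{Bad}_{j+1}(Z)\cup\bigcup_{l=1}^MB(z_l,r).
\]
Given $z\in X\setminus E$, apply (H1) with $z_0=z_i$ and $v=\overline{(z-z_i)}/|z-z_i|$. The resulting element of $\cB_{j+1}$ vanishes at $z_i$, and has modulus less than one at the other samples. Its modulus at $z$ is thus at most $t_{j+1}$. This shows that
\begin{equation}\label{eq:off}
|G_i|\le t_{j+1}/r=t_j/M^3\qquad\text{outside }E.
\end{equation}

Let $G=\sum_{i\in I_j}c_iG_i$ with $\sum|c_i|=1$, so that $G\in\cB_j$. Some $|c_i|$ is at least $1/M$, and then $|G(z_i)|\ge t_j/M-1$. By (H2),
\[
\sqrt N\,\|G\|\ge t_j/M-2\ge t_j/(2M)\ge M^2/2.
\]
The $G_i$ are therefore linearly independent in $L^2(\varpi)$. By (H2), \eqref{eq:off} and homogeneity, every $G$ in their span satisfies
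\[
\sup|G|\le(1+2M^{-2})\sqrt N\,\|G\|,\qquad\int_{E^c}|G|^2\dd\varpi\le4M^{-3}\|G\|^2.
\]
Let $(\phi_l)$ be an orthonormal basis of this span. The first bound gives $\sum_l|\phi_l|^2\le(1+2M^{-2})^2N$ pointwise. Integrating over $E$ and using the second bound,
\[
(1-4M^{-3})\,\#I_j\le(1+2M^{-2})^2N\varpi(E),\qquad\text{so}\qquad\#I_j\le(1+M^{-1})N\varpi(E).
\]
By (H3) we have $\mathbb E\,\varpi(E)\le p_{j+1}+M^{-5}$. Since $M\ge(1+\eps)N$ and $M\ge10/\eps$, taking expectations yields
\[
p_j\le\frac{p_{j+1}+M^{-5}}{1+\eps/2}.
\]
As $p_J\le1$ and $\log(1+\eps/2)\ge2\eps/5$, we obtain $p_0\le M^{-4}+2\eps^{-1}M^{-5}\le2M^{-4}$.

By Markov's inequality, $\varpi(\mathrm{Bad}_0(Z))\le1/(4N)$ with probability at least $1-8M^{-3}$. On this event, any $G\in\cB_0$ with $|G|<1$ on $Z$ satisfies $\|G\|\le t_0+\sup|G|/(2\sqrt N)$. Inserting this in (H2) gives $\sup|G|\le2\sqrt Nt_0+2\le\Theta^{J+1}$.
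\end{proof}

\begin{remark}
Let $\mathbb P_q$ be the polynomials of degree at most $q$ on a convex body in $\R^d$. Draw $\lceil(1+\eps)\dim\mathbb P_q\rceil$ independent points from the Christoffel density of $\mathbb P_{q+C\log q}$ with respect to Lebesgue measure. Take for $\cB_j$ the space $\mathbb P_{q+j}$ divided by the square root of this density. Theorem~\ref{th:abs} then gives $\sup|p|\le e^{C\log^2q}\max_i|p(z_i)|$ for all $p\in\mathbb P_q$, with probability tending to one.
\end{remark}

\subsection{Christoffel sampling of evanescent plane waves}

Let $m$ be a measure on $X_\La$ of mass at most one, and let $\lambda\in[e^{-\La},1]$. Define the synthesis operator and the regularized inverse Christoffel function by
\[
T:L^2(m)\to L^2(K),\quad Tg:=\int g(\zeta)e_\zeta\dd m,\qquad\ell(\zeta):=\big((TT^*+\lambda^2)^{-1}e_\zeta,e_\zeta\big).
\]
With $g_\zeta:=T^*(TT^*+\lambda^2)^{-1}e_\zeta$, a direct computation gives
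\begin{equation}\label{eq:primal}
\|g_\zeta\|^2_{L^2(m)}+\lambda^{-2}\|e_\zeta-Tg_\zeta\|^2_{L^2(K)}=\ell(\zeta).
\end{equation}
Lemma~\ref{lem:markov} shows that $\|e_\zeta\|_{L^2(K)}\ge\La^{-C}$ for large $\La$. Since $\|T\|\le C$, it follows that $\ell\ge\La^{-C}$ on $X_\La$.

\begin{proposition}\label{prop:epw}
Fix $0<\eps\le1$ and $A\ge1$, and let $\La$ be large. Let $\varpi$ be a probability measure on $V_\kappa$ with $\ell m\le N\varpi$ for some $N\ge1$, and with $\varpi(B(\zeta,r))\le\La^Ar$ for all balls. Draw $M$ independent points from $\varpi$, where $\max\{(1+\eps)N,10/\eps\}\le M\le\La^A$. Let $Z$ be the set of those in $X_\La$. With probability at least $1-8M^{-3}$,
\[
\cE\big(Tg;Z,e^{C\log^2\La}\big)\le\lambda\,e^{C\log^2\La}\qquad\text{whenever }\|g\|_{L^2(m)}\le1,
\]
where $C$ depends only on $K$, $\eps$ and $A$.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{th:abs} in the variable $z=\zeta/(3\La)$, with $X=X_\La/(3\La)$ and $J\le C\log\La$. Let $s:=(\mathrm dm/\mathrm d\varpi)^{1/2}$, chosen to vanish outside $X_\La$ and to satisfy $s^2\le N/\ell\le\La^C$ on $X_\La$. For $f\in L^2(K)$ write $F(\zeta):=\int_Kfe_\zeta$. Let $\cB_j$ be the absolutely convex hull of the functions $spF$, where $p$ is a product of at most $j$ affine factors as in (H1), and
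\[
\|f\|_{L^2(K)}\le1/\lambda',\qquad\lambda':=\lambda\La^{C_1(J+1)}.
\]
Here $C_1$ is a large constant. Then (H1) holds, and (H3) holds with $r=\La^{-C}$.

To check (H2), let $R_\zeta:=e_\zeta-Tg_\zeta$. This is a superposition of waves with respect to a measure of total variation at most $1+\sqrt{\ell(\zeta)}$. Let $p(D)$ be the differential operator with $p(D)e_w=p(w)e_w$. By Lemma~\ref{lem:markov}, \eqref{eq:primal} and the lower bound on $\ell$,
\[
\|p(D)R_\zeta\|_{L^2(K)}\le\La^{C(J+1)}\lambda\sqrt{\ell(\zeta)}.
\]
Since $p(\zeta)F(\zeta)=\int g_\zeta\,pF\dd m+\int_Kf\,p(D)R_\zeta$, every $G=s\Phi\in\cB_J$ satisfies
\[
|\Phi(\zeta)|\le\sqrt{\ell(\zeta)}\,\big(\|\Phi\|_{L^2(m)}+\La^{C(J+1)}\lambda/\lambda'\big).
\]
Multiply by $s\le\sqrt{N/\ell}$ and use $\|\Phi\|_{L^2(m)}=\|G\|_{L^2(\varpi)}$. This gives (H2) if $C_1$ is large.

By Theorem~\ref{th:abs} and homogeneity, with the stated probability we have
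\[
\|F\|_{L^2(m)}\le Q\Big(\max_{\zeta\in Z}|F(\zeta)|+\lambda\|f\|_{L^2(K)}\Big)\qquad\forall f\in L^2(K),
\]
where $Q=e^{C\log^2\La}$. If $\|g\|_{L^2(m)}\le1$, then $|\int_Kf\,Tg|\le\|F\|_{L^2(m)}$. By the Hahn--Banach theorem, $Tg$ therefore belongs to the closed convex set of all $\sum_Zc_\zeta e_\zeta+v$ with $\sum|c_\zeta|\le Q$ and $\|v\|_{L^2(K)}\le Q\lambda$.
\end{proof}

\paragraph{The recipe.}
Take for $m$ the law of $\kappa(\cosh t\,q_1+\imath\sinh t\,q_2)$, where $(q_1,q_2)$ is a uniformly distributed orthonormal pair in $\R^d$ and $t$ is uniform on $[0,\operatorname{arcosh}(\La/\kappa)]$. Take $\lambda:=e^{-a\La}$, with $a$ given by Theorem~\ref{th:weyl} for $\eps/4$. The sampling density is
\begin{equation}\label{eq:recipe}
\varpi:=\ell m/N_\lambda,\qquad N_\lambda:=\int\ell\dd m.
\end{equation}
The shape of the cell enters through $\ell$. We need one more bound, proved in Appendix~\ref{app}.

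\begin{lemma}\label{lem:lev}
For this $m$ and large $\La$, we have $\ell\le\La^C$ on $X_\La$.
\end{lemma}

\begin{theorem}\label{th:rand}
Let $0<\eps\le1$, and let $Z$ consist of $\lceil(1+\eps)\cN(\La)\rceil$ independent samples from \eqref{eq:recipe}. For large $\La$, uniformly in $\kappa$, with probability at least $1-\La^{-2}$,
\[
\cE\big(e_w;Z,e^{C\log^2\La}\big)\le e^{-a\La/2}\qquad\forall w\in X_\La.
\]
\end{theorem}
\begin{proof}
Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $T$, and let $W$ be the space of Theorem~\ref{th:weyl}. Then
\[
\sum_{i>\dim W}\sigma_i^2\le\int\dist(e_\zeta,W)^2\dd m\le\lambda^2,
\]
and therefore
\[
N_\lambda=\sum_i\frac{\sigma_i^2}{\sigma_i^2+\lambda^2}\le\dim W+1\le(1+\eps/3)\cN(\La)=:N.
\]
The number of samples is at least $(1+\eps/2)N$. Under $m$ the direction of $\Re\zeta$ is uniform and $|\Re\zeta|\ge1$, so $m(B(\zeta,r))\le Cr$. By Lemma~\ref{lem:lev} and $N_\lambda\ge\La^{-C}$, we get $\varpi(B(\zeta,r))\le\La^Cr$. Thus Proposition~\ref{prop:epw} applies with $\eps/2$. Finally, by \eqref{eq:primal} and Lemma~\ref{lem:lev}, each $e_w$ is within $\lambda\La^C$ of $Tg_w$, with $\|g_w\|_{L^2(m)}\le\La^C$.
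\end{proof}

Along integer values of $\La$, these random sets almost surely resolve $\C^d$. By Corollary~\ref{cor:unique} they are distributed as $\mu_K$, up to a fraction $\eps$. Together with Lemmas~\ref{lem:band} and~\ref{lem:markov}, the theorem gives exponential convergence in every Sobolev norm for solutions that extend beyond $K$, provided $k<1$.

\subsection{The original recipe in the disk}\label{sec:disk}

Let $K$ be the unit disk and let $\kappa$ be fixed. Write $\zeta=\kappa(\cos(\varphi+\imath t),\sin(\varphi+\imath t))$, so that $H=\kappa\sinh|t|$ and $|\Re\zeta|=x(t):=\kappa\cosh t$. The circular waves are $\tilde b_p:=J_p(\kappa r)e^{\imath p\theta}$. The density used in \cite[Sec.~7.2]{PHM}, with $N_P:=2P+1$, is
\[
\rho_P:=\frac1{2\pi N_P}\sum_{|p|\le P}f_p(t)\dd\varphi\dd t,\qquad f_p(t):=\frac{e^{2pt-2\Phi_0(t)}}{I_p^0},\qquad\Phi_0(t):=\kappa\sinh|t|-\frac{|t|}4,
\]
where $I_p^0$ normalizes $f_p$ to have integral one. The experiments in \cite[Sec.~8.5]{PHM} suggest that $O(N_P)$ waves are enough. This is true, and asymptotically the constant can be taken arbitrarily close to one.

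\begin{theorem}\label{th:disk}
Let $0<\eps<1/8$ and let $P$ be large. Draw $\lceil(1+\eps)N_P\rceil$ independent samples from $\rho_P$. With probability at least $1-P^{-2}$, every $u\in\operatorname{span}\{\tilde b_p:|p|\le(1-\eps)P\}$ has an approximation by the sampled waves with
\[
\Big\|u-\sum c_\zeta e_\zeta\Big\|_{H^1(K)}\le e^{-cP}\|u\|_{H^1(K)},\qquad\sum|c_\zeta|\le e^{C\log^2P}\|u\|_{H^1(K)}.
\]
\end{theorem}
\begin{proof}
We construct a measure $m$ with $\ell m\le(1+\eps/4)N_P\rho_P$. Set
\[
\delta:=\eps/16,\qquad x_1:=(1-3\eps/4)P,\qquad x_2:=(1-\eps/2)P,\qquad\La:=(1-\eps/4)P,
\]
and
\[
\Phi_1:=\Phi_0+\frac{\delta}{2P}(x-x_1)_+^2,\qquad\lambda:=e^{-\delta(x_2-x_1)^2/(2P)},\qquad m:=\La^{-1}e^{2H-2\Phi_1}\dd\varphi\dd t\ \text{ on }X_\La.
\]
The mass of $m$ is $O(\La^{-1/2})$. The Jacobi--Anger expansion $e_\zeta=e^{-H}\sum_p\imath^pe^{-\imath p\varphi}e^{pt}\tilde b_p$ shows that $\tilde b_p$ is an eigenfunction of $TT^*$, with eigenvalue
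\[
2\pi\La^{-1}I_p\|\tilde b_p\|^2_{L^2(K)},\qquad I_p:=\int_{x(t)\le\La}e^{2pt-2\Phi_1(t)}\dd t.
\]
Write $\ell m=(2\pi)^{-1}h(t)\dd\varphi\dd t$. Dropping the term $\lambda^2$ gives
\begin{equation}\label{eq:h}
h(t)\le\sum_{p\in\mathbb Z}e^{2pt-2\Phi_1(t)}/I_p.
\end{equation}
We compare $h$ with $h_P:=\sum_{|p|\le P}f_p$. By Laplace's method, for large $|p|$ the density $f_p$ is asymptotically Gaussian, centred where $\Phi_0'=p$ and with variance $1/(2|p|)$. This gives three facts:
\begin{itemize}
\item $h_P(t)=(1+o(1))x(t)$ as $x(t)\to\infty$, uniformly for $x(t)\le\La$;
\item $h_P\ge c$ on the whole band;
\item $I_p=(1+o(1))I_p^0$, uniformly for $|p|\le(1-\eps)P$.
\end{itemize}

If $x(t)\le P/2$, the terms of \eqref{eq:h} with $|p|\le(1-\eps)P$ sum to at most $(1+o(1))h_P(t)$. For the other terms, restrict the integral $I_p$ to $0.6P\le x\le0.7P$. This bounds each of them by $Ce^{-c|p|}$.

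If $P/2\le x(t)\le x_2$, then $\Phi_1''\le b:=(1+3\delta+o(1))x(t)$ within distance $P^{-1/3}$ of $t$. With $y:=p-\Phi_1'(t)$, the reciprocal of the $p$-th term of \eqref{eq:h} is at least
\[
\int_{|s|\le P^{-1/3}}e^{2ys-bs^2}\dd s.
\]
This integral equals $(1+o(1))\sqrt{\pi/b}\,e^{y^2/b}$ for $|y|\le P^{3/5}$, and exceeds $cP^{-2/5}e^{c|y|P^{-2/5}}$ otherwise. Summing over $p$ gives $h(t)\le(1+o(1))b$.

If $x_2\le x(t)\le\La$, we use $\ell\le C\lambda^{-2}$ instead of \eqref{eq:h}, and obtain $h(t)\le C$.

In all three cases $h\le(1+4\delta)h_P$ for large $P$, as claimed. By rotation invariance, $\rho_P(B(\zeta,r))\le Cr$. So Proposition~\ref{prop:epw} applies with $N=(1+\eps/4)N_P$ and $\eps/2$.

By \cite[Lemma~6.4 and Appendix~A]{PHM}, $I_p^0\|\tilde b_p\|^2_{L^2(K)}\ge c(1+|p|)^{-2}$. Each $u$ in the statement is therefore of the form $Tg$ with $\|g\|_{L^2(m)}\le P^C\|u\|_{L^2(K)}$. Since $\lambda=e^{-cP}$, this proves the theorem with the error measured in $L^2(K)$. Lemma~\ref{lem:markov} upgrades it to $H^1(K)$.
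\end{proof}

On the band, the normalization of the waves in \cite{PHM} differs from ours by factors between $P^{-C}$ and $P^C$. It does not affect the statement.

\section{Conclusions}

Stable approximation by EPWs in a convex cell is governed by one explicit measure. Below it, in any region of wave vectors, exponential accuracy with subexponential coefficients is impossible. Slightly above it, independent sampling succeeds. Rotation-invariant sampling is the right choice for disks and balls. On polytopes the decay directions have to concentrate at the face normals, in proportion to the face areas.

Several points remain open. The sets of Corollary~\ref{cor:det} satisfy the polynomial coefficient bound of \cite[Def.~3.1]{PHM}, but for independent samples we have only proved the bound $e^{C\log^2\La}$. We have not shown that one can sample directly from $\mu_K$, which would avoid the computation of $\ell$, nor have we treated the deterministic and Sobol variants of the recipe of \cite{PHM}. Finally, the results are asymptotic in $\La$, and their effect at practical sizes has not been tested numerically.

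\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

We use two inequalities for polynomials $p$ of degree $q\ge1$ on a convex body in $\R^l$. The first is Markov's inequality $\|\nabla p\|_\infty\le Cq^2\|p\|_\infty$ \cite{Wi}. The second is its consequence $\|p\|_\infty\le Cq^l\|p\|_{L^2}$.

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Let $\phi$ be a smooth cut-off equal to one on $K+B_\varrho$ and supported in the interior of $K+B_{2\varrho}$. On $K$ we have $u=\Phi*f$, where $\Phi$ is the outgoing fundamental solution and $f:=-2\nabla\phi\cdot\nabla u-u\Delta\phi$ satisfies $\|f\|_{L^1}\le C$.

For $y$ in the support of $f$, let $\nu$ be the unit vector pointing to $y$ from its nearest point in $K$. Then $(y-x)\cdot\nu\ge\varrho$ for all $x\in K$. Weyl's angular spectrum formula reads
\[
\Phi(x-y)=\frac1{2(2\pi)^n}\int_{\nu^\perp}e^{\imath(\xi-\imath\beta\nu)\cdot(x-y)}\frac{\mathrm d\xi}\beta,
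\]
with $\beta=\sqrt{|\xi|^2-\kappa^2}$ for $|\xi|>\kappa$ and $\beta=-\imath\sqrt{\kappa^2-|\xi|^2}$ otherwise. The exponential is a multiple of an EPW, of modulus at most $e^{-\varrho\Re\beta}$ on $K$. The part $|\xi|\le\La$ defines $\mathfrak c$, and $\int_{|\xi|\le\La}\mathrm d\xi/|\beta|\le C\La^n$. The rest is bounded by $C\La^ne^{-\varrho\sqrt{\La^2-\kappa^2}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Since $|e_\zeta(0)|\le1$ and $|\zeta|\le\sqrt2\La$, the Taylor polynomial of $u$ at $0$ of degree $\lceil C\La\rceil$ approximates $u$ within $e^{-\La}\|\mathfrak c\|$ on the complex unit neighbourhood of $K$. Apply the two polynomial inequalities to this polynomial, and Cauchy's estimates to the remainder.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lev}]
With $F(\zeta)=\int_Kfe_\zeta$ we have
\[
\ell(\zeta)=\sup_{f\ne0}\frac{|F(\zeta)|^2}{\|F\|^2_{L^2(m)}+\lambda^2\|f\|^2_{L^2(K)}}.
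\]
Fix $\zeta_0=\kappa(\cosh t_0\,q_1+\imath\sinh t_0\,q_2)\in X_\La$. Consider the points $\zeta=\kappa\,e^A(\cosh t\,q_1+\imath\sinh t\,q_2)$, where $A$ is skew-symmetric with entries in $[0,1/\La]$, and $t$ ranges over a subinterval of $[0,\operatorname{arcosh}(\La/\kappa)]$ of length $1/\La$ that contains $t_0$. Such an interval exists because $\La\ge\kappa+1$. The image of the uniform probability measure on this parameter cube is at most $\La^Cm$.

When the parameters range over the concentric complex polydisk of radius $4/\La$, the vector $\zeta$ stays within distance $C$ of $\zeta_0$. The function $e^{H(\zeta)-H(\zeta_0)}F(\zeta)$ is thus holomorphic in the parameters and bounded by $C\|f\|_{L^2(K)}$ there. On the cube it is within $e^{-\La}\|f\|_{L^2(K)}$ of a polynomial of degree $\lceil C\La\rceil$, and $|H(\zeta)-H(\zeta_0)|\le C$. The second polynomial inequality gives
\[
|F(\zeta_0)|\le\La^C\big(\|F\|_{L^2(m)}+e^{-\La}\|f\|_{L^2(K)}\big).
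\]
Since $\lambda\ge e^{-\La}$, the lemma follows.
\end{proof}

\end{document}
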